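\documentclass[12pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Disjoint 1-factors and edge-connectivity of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
{\small{Let $m(t,r)$ be the largest number $s$ such that every $t$-edge-connected $r$-graph has $s$ pairwise
disjoint 1-factors. We show that $m(t,r) \leq \lfloor (t-1)/2 \rfloor$ if $3 \leq t \leq r$ and $(t,r) \neq (5,5)$.
This (1) proves a conjecture of Ma, Mattiolo, Steffen and Wolf and (2) gives a negative answer to a question
of Thomassen for every odd $r \geq 7$.
}}
\end{abstract}

\section{Introduction}

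An $r$-graph is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd cardinality.
Parallel edges are allowed, loops are not. By Tutte's 1-factor theorem every $r$-graph has a 1-factor,
see \cite{Seymour_79}. A second, disjoint 1-factor need not exist: any two 1-factors of the Petersen graph meet.
For an $r$-graph $G$ let $\mu_s(G)$ be the minimum, taken over all lists of $s$ 1-factors of $G$, of the number
of edges that lie in at least two members of the list. For cubic graphs and $s=2$ this parameter
was studied by Steffen \cite{Steffen_15}. For $t \leq r$ let $m(t,r)$ be the largest $s$ such that every $t$-edge-connected
$r$-graph $G$ has $s$ pairwise disjoint 1-factors, that is, $\mu_s(G)=0$.

Rizzi \cite{Rizzi_99} showed that $m(4,r)=1$ for every $r \geq 4$. For the highest possible connectivity,
the graphs of Meredith \cite{Meredith_73} give $m(r,r) \leq r-2$ for $r \geq 3$, $r \neq 5$.
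Thomassen asked whether $r-2$ is always attained.

\begin{problem} [\cite{Thomassen_20}] \label{Thomassen}
Does every $r$-edge-connected $r$-regular graph of even order have $r-2$ pairwise disjoint 1-factors?
\end{problem}

For even $r \geq 4$ the answer is negative. This is due to Mattiolo and Steffen \cite{MS_22} for $r \equiv 0 \pmod 4$ and to
Ma, Mattiolo, Steffen and Wolf \cite{MMSW_23} for $r \equiv 2 \pmod 4$. Their constructions yield $m(r,r) \leq r-3$, and they do not
extend to odd $r$. The latter authors also proved that $m(2l,r) \leq 3l-6$ for $l \geq 3$ and $r \geq 2l$ \cite{MMSW_24}.
To our knowledge these are the best bounds so far. A much smaller one has been conjectured.

\begin{conjecture} [\cite{MMSW_24}] \label{MMSW}
If $l \geq 2$ and $r \geq 2l$, then $m(2l,r) \leq l-1$.
\end{conjecture}

Our main theorem proves Conjecture \ref{MMSW}, and it covers odd connectivity as well.

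\begin{theorem} \label{main}
If $3 \leq t \leq r$ and $(t,r) \neq (5,5)$, then $m(t,r) \leq \lfloor \frac{t-1}{2} \rfloor$.
\end{theorem}

The case $t=r$ settles Problem \ref{Thomassen} for all odd $r \geq 7$. For both parities it lowers the known bound
by a factor of about two.

\begin{theorem} \label{r-connected}
For every $r \geq 4$, $r \neq 5$, there are infinitely many simple $r$-edge-connected $r$-regular graphs of even order
that have at most $\lfloor \frac{r-1}{2} \rfloor$ pairwise disjoint 1-factors.
\end{theorem}

One step of the proof resembles a counting argument of \cite{Steffen_15}. There, the vertices are colored black and white, and the surplus of
one color in a vertex set is compared with the edge cut of that set. In the extremal case the comparison dictates how
two 1-factors cross the cut. We make such a comparison with odd sets in the role of the black vertices, and we bring about
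the extremal case on purpose. Flows are not needed. The outcome is Theorem \ref{extension}: a single vertex at which $s$ prescribed edges
do not extend to $s$ disjoint 1-factors can be turned into a graph that has no $s$ disjoint 1-factors at all.

We do not settle the case $t=r=5$, which is linked in \cite{MMSW_23} to the conjectures of Fan and Raspaud and of Berge and Fulkerson.
We also do not know whether Theorem \ref{main} is sharp for $t \geq 5$.

Both theorems follow from Theorem \ref{sharp}, which says that the number of shared edges can even be linear in the order of the graph.

\section{Pairwise disjoint 1-factors} \label{disjoint}

Throughout this section $3 \leq t \leq r$ and $l = \lceil t/2 \rceil$. Thus $l \geq 2$ and $r \geq 2l-1$.
Let ${\cal G}$ be the class of $t$-edge-connected $r$-graphs.

For $X \subseteq V(G)$ we write $\partial_G(X)$ for the set of edges between $X$ and $V(G)-X$, and we put $d_G(X) = |\partial_G(X)|$.
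The set $X$ is {\em odd} or {\em even} according to its cardinality. If $G$ is $r$-regular, then $d_G(X) = r|X| - 2|E(G[X])|$, which is
even whenever $X$ is even. Hence an $r$-regular graph $G$ of even order belongs to ${\cal G}$ if and only if every nonempty proper subset $X$
of $V(G)$ satisfies
\begin{equation} \label{cuts}
d_G(X) \geq r \mbox{ if $X$ is odd}, \qquad d_G(X) \geq 2l \mbox{ if $X$ is even}.
\end{equation}
The complete bipartite graph $K_{r,r}$ is $r$-edge-connected, and so it is in ${\cal G}$.

A {\em packing} is a family of pairwise disjoint 1-factors, and an {\em $s$-packing} is a packing with $s$ members.
A packing {\em covers} an edge set $A$ if $A$ is contained in the union of its members, and it {\em avoids} $A$ if
$A$ is disjoint from this union.

Let $G, H \in {\cal G}$ be disjoint, $v \in V(G)$ and $z \in V(H)$. Pair the $r$ edges at $v$ with the $r$ edges at $z$. Delete $v$ and $z$, and
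for each pair add an edge that joins the two remaining ends. We say that the resulting graph arises from $G$ by {\em replacing $v$ with $(H,z)$}.
A new edge is identified with both edges of its pair. Unless stated otherwise, the pairing is arbitrary. The odd set $Y = V(H)-\{z\}$
is the {\em block} of $v$. The following properties of this operation are well known.

\begin{proposition} \label{replace}
Let $G'$ arise from $G$ by replacing $v$ with $(H,z)$, and let $Y$ be the block of $v$. Then $G' \in {\cal G}$. Every
packing of $G'$ whose members each contain exactly one edge of $\partial_{G'}(Y)$ induces packings of $G$ and of $H$ of the same size.\end{proposition}
{\bf Proof.} The second statement follows by contracting $Y$ and $V(G')-Y$, respectively. For the first one, we check (\ref{cuts}) for a
nonempty proper subset $X$ of $V(G')$. We may pass to the complement of $X$, so assume that $X \cap Y$ is odd. This set is a subset of $V(H)$,
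and therefore $d_{G'}(X \cap Y) \geq r = d_{G'}(Y)$. Submodularity of $d_{G'}$ gives $d_{G'}(X) \geq d_{G'}(X \cup Y)$.
If $X \cup Y \neq V(G')$, then $d_{G'}(X \cup Y) = d_G((X-Y) \cup \{v\})$, and $(X-Y) \cup \{v\}$ has the parity of $X$.
Otherwise the complement of $X$ lies in $Y$, and (\ref{cuts}) for $H$ applies to it. \hfill $\Box$

\medskip

A 1-factor may contain three or more edges of $\partial_{G'}(Y)$, and then it need not induce a 1-factor of $H$. The next lemma excludes this
by balancing white against black. Its hypothesis concerns only the given packing, and not all 1-factors of the graph.

\begin{lemma} \label{balance}
Let the vertex set of a graph $G$ be partitioned into $n$ single vertices, called white, and $n$ odd sets $Y_1, \dots, Y_n$, called black.
Let $W$ be the set of edges with two white ends, and let $B$ be the set of edges that join two different black sets. Suppose that $|B| \leq |W|$.
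If a packing ${\cal M}$ covers $W$, then it covers $B$, and $|M \cap \partial_G(Y_i)| = 1$ for all $M \in {\cal M}$ and all $i$.
\end{lemma}
{\bf Proof.} Let $M \in {\cal M}$, and let $c$ be the number of edges of $M$ with exactly one white end. Then $n = 2|M \cap W| + c$ and
$\sum_{i=1}^n |M \cap \partial_G(Y_i)| = 2|M \cap B| + c$. Subtracting, we obtain
\[ \sum_{i=1}^n \bigl( |M \cap \partial_G(Y_i)| - 1 \bigr) = 2 \bigl( |M \cap B| - |M \cap W| \bigr). \]
Each term on the left is nonnegative, because $Y_i$ is odd. Now add these equations over all $M \in {\cal M}$. The members of ${\cal M}$ are
disjoint and cover $W$, so the right-hand sides add up to at most $2(|B|-|W|) \leq 0$. Hence all terms on the left vanish, and all edges of $B$ are covered.
\hfill $\Box$

\medskip

As in \cite{Meredith_73, Rizzi_99, MS_22, MMSW_23, MMSW_24}, we start from the Petersen graph with copies of its 1-factors added.

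\begin{lemma} \label{Petersen}
If $(t,r) \neq (5,5)$, then there are a graph $H \in {\cal G}$, a vertex $z$ of $H$, and a set of $l$ edges at $z$ that is not covered by any packing of $H$.
\end{lemma}
{\bf Proof.} The Petersen graph $P$ has exactly six 1-factors $N_1, \dots, N_6$. Every edge lies in exactly two of them, and
for $i \neq j$ the 1-factors $N_i$ and $N_j$ share exactly one edge $e_{ij}$. Fix a vertex $z$, and choose the indices so that the edges at $z$ are
$e_{12}$, $e_{34}$ and $e_{56}$.

We have $r-l-1 \geq l-2 \geq 0$. Choose nonnegative integers $a_1, \dots, a_6$ with
\[ a_1+a_2 = r-l-1, \qquad a_3+a_4+a_5+a_6 = l-2, \]
where in each of the two sums any two terms differ by at most 1. Then
\[ \min\{a_1,a_2\} = \Bigl\lfloor \frac{r-l-1}{2} \Bigr\rfloor \geq \Bigl\lceil \frac{l-2}{4} \Bigr\rceil = \max\{a_3,a_4,a_5,a_6\}. \]
The inequality is trivial for $l=2$. For $l \geq 4$ it follows from $\lfloor x/2 \rfloor \geq \lceil x/4 \rceil$ with $x = l-2 \geq 2$. For $l=3$ it
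says that $r \geq 6$, which holds since $(t,r) \neq (5,5)$.

Let $H$ be the graph in which each $e_{ij}$ is replaced by $1+a_i+a_j$ parallel edges. It is $r$-regular, and
every multiplicity is at most $1+a_1+a_2 = r-l$.

We verify (\ref{cuts}). If $X$ is odd, then $\partial_P(X)$ has at least three edges and meets every $N_i$. Thus
$d_H(X) \geq 3 + \sum_i a_i = r$. If $X$ is even, we may assume that $|X| \in \{2,4\}$. If $|X|=2$, then $d_H(X) \geq 2r-2(r-l) = 2l$.
If $|X|=4$, then $P[X]$ has at most three edges, since $P$ has girth 5. If it has three, then two of them are adjacent, and their multiplicities add up to at most $r$.
So in any case $|E(H[X])| \leq 2r-l$, and $d_H(X) \geq 2l$. Hence $H \in {\cal G}$.

Let $A$ consist of all copies of $e_{34}$ and $e_{56}$. Then $|A| = l$. Suppose that a packing covers $A$. Each of its members
consists of copies of the edges of some $N_i$. Let $b_i$ be the number of members that belong to $N_i$ in this way. Then $b_3+b_4 = 1+a_3+a_4$ and
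$b_5+b_6 = 1+a_5+a_6$. So there are $i \in \{3,4\}$ and $j \in \{5,6\}$ with $b_i > a_i$ and $b_j > a_j$. The packing then
uses at least $2+a_i+a_j$ copies of $e_{ij}$, a contradiction. \hfill $\Box$

\medskip

The graph of Lemma \ref{Petersen} may well have many disjoint 1-factors; only one choice of edges at one vertex fails to extend.
The following theorem shows that this suffices. Equivalences of this kind, in which a packing has to contain or avoid one or two fixed edges, were proved
in \cite{MMSW_23}, and Claim \ref{single} is of that type. The new step is Claim \ref{chain}. It uses chains of edges that force each other
through repeated replacements; such chains also occur in the work of Lu, Kothari, Feng and Zhang \cite{LKFZ_20} on matching covered graphs.

\begin{theorem} \label{extension}
Let $1 \leq s \leq r-l+1$. If every graph in ${\cal G}$ has an $s$-packing, then in every graph in ${\cal G}$, every set of $s$ edges
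at a common vertex is covered by an $s$-packing.
\end{theorem}
{\bf Proof.} Assume that every graph in ${\cal G}$ has an $s$-packing. Call a set of edges at a common vertex of a graph in ${\cal G}$ {\em blocked}
if no $s$-packing of that graph covers it. Suppose that there is a blocked set of size $s$. Among all blocked sets in all graphs of ${\cal G}$ choose
a smallest one, say $A^* \subseteq \partial_{H^*}(\{z^*\})$. Then $1 \leq |A^*| \leq s$, where the lower bound holds because $H^*$ has an $s$-packing.

\begin{claim} \label{single}
$|A^*| \geq 2$.
\end{claim}
{\bf Proof.} Suppose that $A^* = \{e\}$. Color the two sides of $K_{r,r}$ black and white, and let $w$ be a white vertex. Replace every black vertex $v$ with
a copy of $(H^*,z^*)$, pairing $e$ with the edge $vw$. The resulting graph is in ${\cal G}$, so it has an $s$-packing.
Apply Lemma \ref{balance} with the blocks as black sets and $W = B = \emptyset$. By Proposition \ref{replace}, the packing induces an $s$-packing of every copy of $H^*$.
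Hence it avoids all copies of $e$. But these are all the edges at $w$, a contradiction. $\Box$

\medskip

Let $g = |A^*|-1$. Then $1 \leq g \leq s-1 \leq r-l$.

\begin{claim} \label{chain}
For every $j \in \{1, \dots, r-g\}$ there are a graph $H_j \in {\cal G}$, a vertex $z_j$ of $H_j$, and disjoint sets $A_j$ and $S_j$ of edges at $z_j$ with
$|A_j| = g$ and $|S_j| = j$, such that every $s$-packing of $H_j$ that covers $A_j$ avoids $S_j$.
\end{claim}
{\bf Proof.} We use induction on $j$. For $j=1$ take $(H^*,z^*)$, let $S_1$ consist of one edge of $A^*$, and let $A_1 = A^*-S_1$.

Let $2 \leq j \leq r-g$, and put
\[ i = \Bigl\lfloor \frac{j}{2} \Bigr\rfloor, \quad k = \Bigl\lceil \frac{j}{2} \Bigr\rceil, \quad
p = \Bigl\lfloor \frac{r-g}{2} \Bigr\rfloor, \quad q = \Bigl\lceil \frac{r-g}{2} \Bigr\rceil. \]
Then $1 \leq i \leq k < j$, $i \leq p$ and $k \leq q$. Let $K$ be the graph on four vertices $z,w,u,v$ in which
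\begin{itemize}
\item $zw$ and $uv$ have multiplicity $g$,
\item $zu$ and $wv$ have multiplicity $p$,
\item $zv$ and $wu$ have multiplicity $q$.
\end{itemize}
This graph is $r$-regular. Since $r-g \leq r-1 \leq 2(r-l)$, we have $p \leq q \leq r-l$, and we know that $g \leq r-l$. So $d_K(X) \geq 2l$ whenever
$|X|=2$, and $K \in {\cal G}$.

Replace $u$ with a copy of $(H_i,z_i)$, pairing $A_i$ with the $g$ edges $uv$, and $S_i$ with a set $S'$ of $i$ of the edges $zu$.
Then replace $v$ with a copy of $(H_k,z_k)$, pairing $A_k$ with the same $g$ edges $uv$, and $S_k$ with a set $S''$ of $k$ of the edges $zv$.
Call the resulting graph $H_j$. It is in ${\cal G}$ by Proposition \ref{replace}. Let $z_j = z$, let $A_j$ be the set of the $g$ edges $zw$, and let
$S_j = S' \cup S''$. Then $|S_j| = i+k = j$.

Consider an $s$-packing ${\cal M}$ of $H_j$ that covers $A_j$. Color $z$ and $w$ white, and take the blocks of $u$ and $v$ as black sets.
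In the notation of Lemma \ref{balance} we have $W = A_j$, and $B$ is the set of the $g$ edges between the two blocks. Hence ${\cal M}$ covers $B$, and each of its
members has exactly one edge leaving each block. So ${\cal M}$ induces $s$-packings of the copies of $H_i$ and $H_k$, and these cover $A_i$ and $A_k$, respectively.
By the induction hypothesis they avoid $S_i$ and $S_k$. Thus ${\cal M}$ avoids $S_j$. $\Box$

\medskip

Now let $j = r-g$. Then every edge at $z_j$ lies in $A_j$ or in $S_j$. An $s$-packing of $H_j$ uses $s > g$ edges at $z_j$, so it cannot avoid $S_j$.
By Claim \ref{chain} it does not cover $A_j$. Hence $A_j$ is blocked. Since $|A_j| = g < |A^*|$, this contradicts the choice of $A^*$. \hfill $\Box$

\begin{theorem} \label{sharp}
If $(t,r) \neq (5,5)$, then there are a constant $c > 0$, depending on $t$ and $r$, and infinitely many simple $t$-edge-connected $r$-graphs $G$ with
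$\mu_l(G) \geq c\,|V(G)|$.
\end{theorem}
{\bf Proof.} Since $l \leq r-l+1$, Theorem \ref{extension} applies with $s=l$. Its conclusion fails for the graph of Lemma \ref{Petersen}.
Therefore some graph $G_0 \in {\cal G}$ has no $l$-packing. Let $x$ be a vertex of $K_{r,r}$.

\begin{claim} \label{simple}
There is a simple graph $G_1 \in {\cal G}$ that has no $l$-packing.
\end{claim}
{\bf Proof.} Following Meredith \cite{Meredith_73}, replace every vertex of $G_0$ with a copy of $(K_{r,r},x)$, and call the result $G_1$.
Each block consists of $r$ outer vertices, each incident with exactly one edge leaving the block, and $r-1$ inner vertices, all of whose neighbors are outer vertices of that block.
So $G_1$ is simple. A 1-factor of $G_1$ matches the inner vertices of a block to $r-1$ of its outer vertices, and thus it has exactly one edge leaving the block.
Hence an $l$-packing of $G_1$ would induce one of $G_0$. $\Box$

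\medskip

If a vertex of a simple bipartite graph in ${\cal G}$ is replaced with $(K_{r,r},x)$, then the result is again a simple bipartite graph in ${\cal G}$.
Starting from $K_{r,r}$, we obtain such graphs $F$ with $n$ white and $n$ black vertices for infinitely many $n$. Fix a vertex $y$ of $G_1$, and let $G$ arise from $F$
by replacing every black vertex with a copy of $(G_1,y)$. Then $G$ is a simple graph in ${\cal G}$ of order $n|V(G_1)|$.

Let $M_1, \dots, M_l$ be 1-factors of $G$. Apply Lemma \ref{balance} with $W = B = \emptyset$ to each $M_i$ separately. It shows that $M_i$ induces a 1-factor of every
copy of $G_1$. By Claim \ref{simple}, each copy contains an edge that lies in two of $M_1, \dots, M_l$. No two blocks are adjacent, so these $n$ edges are
distinct. Hence $\mu_l(G) \geq n = |V(G)|/|V(G_1)|$. \hfill $\Box$

\medskip

Since $l-1 = \lfloor (t-1)/2 \rfloor$, Theorem \ref{sharp} implies Theorem \ref{main}, and its case $t=r$ implies Theorem \ref{r-connected}.
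For odd $r \geq 7$ we have $(r-1)/2 < r-2$, so the answer to Problem \ref{Thomassen} is negative.

Theorem \ref{extension} also holds for $t=r=5$ and $s=3$. So the one remaining case of Problem \ref{Thomassen} has a positive answer if and only if, in every
5-edge-connected 5-regular graph, any three edges at a common vertex lie in three pairwise disjoint 1-factors.

\end{document}
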